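\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}

\def\etal{{\it et al.}~}
\renewcommand\Pr{\mathbb{P}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\def\tO{\tilde O}
\def\Finish{\textsc{Finish}}
\def\Snap{\textsc{Snapshot}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Minimum Spanning Trees with Evolving Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study minimum spanning trees in a graph whose $m$ edges are ranked by a
  hidden, changing order. In every time-step an algorithm may compare two edges,
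  after which $\alpha=\Theta(1)$ random pairs of consecutive edges trade places
  unannounced. Earlier work maintains a tree that is approximately right. We give
  an algorithm whose tree is exactly right except with probability $O(1/m)$, and
  we determine the best possible leading constant for every graph. For the
  complete graph on $n$ vertices the optimal error probability is
  $(3+o(1))\alpha/n^2$. The results extend to every matroid, and to the greedy
  solution of every independence system.
\end{abstract}

\section{Introduction}

The links of a large network get cheaper or dearer all the time, and the only
way to find out is usually to measure them. By the time every link has been
measured once, the first measurements are stale. It is therefore natural to
expect that a spanning tree maintained in this way is always somewhat wrong.

Changing inputs have been modeled in several ways. A dynamic algorithm is told
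about every update and must repair its tree quickly~\cite{HLT01}. A kinetic
algorithm is given the trajectories of the weights and must process the moments
at which the tree changes~\cite{AEGH98}. In both settings the current input is
known, and the scarce resource is computation.

In the \emph{evolving data model} of Anagnostopoulos \etal\cite{AKMU11} the
scarce resource is information. A hidden order drifts by random adjacent swaps,
and the algorithm sees one comparison per time-step. Sorting is by now well
understood in this model: the optimal number of inversions is
linear~\cite{AKMU11,BDEGJ18,GKL24}, every element can be kept within logarithmic
distance of its rank~\cite{AKMU11,GKL24}, and ranks can be accompanied by
certified intervals~\cite{AS26}. The element of a given rank~\cite{AKMU11} and the
set of the top $k$ elements~\cite{HLSZ17} can be maintained exactly with
probability $1-o(1)$. Anagnostopoulos \etal\cite{AKMUV12} introduced the minimum
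spanning tree problem in this model, together with its generalization to
matroids. Their algorithm is built on sorting the edges, and it maintains an
approximation of the minimum tree. To our knowledge, the optimal error for this
problem has remained open, as has the question of whether the exact tree can be
maintained with probability $1-o(1)$.

In this work we answer both questions. Call two consecutive edges
\emph{critical} if exchanging them changes the minimum spanning tree. Let $K$ be
the number of critical pairs in a uniformly random order, and let
$\kappa=\E[K(K+1)/2]$. We assume, as in~\cite{KLM16}, that the number $\alpha$ of
swaps per time-step is constant and that the initial order is uniformly random,
which is the stationary distribution of the evolution. For a graph with $m$ edges,
our results hold at every time-step after the first $m(\log m)^4$.

\begin{enumerate}[label=(\roman*)]
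  \item We give an algorithm that outputs the exact minimum spanning tree except
    with probability $(\kappa+o(1))\alpha/m$ (Theorem~\ref{thm.upper}). The expected
    number of wrong edges obeys the same bound (Corollary~\ref{cor.matroid}).
  \item No algorithm errs with probability less than $(\kappa-o(1))\alpha/m$
    (Theorem~\ref{thm.lower}). Thus our algorithm is optimal on each individual
    graph, up to an additive $o(1/m)$.
  \item We have $\kappa\le3/2$ for every graph, $\kappa\ge1$ for every graph without
    loops and bridges, and $\kappa=3/2-o(1)$ for the complete graph
    (Theorem~\ref{thm.kappa}).
\end{enumerate}

All of this holds for matroids. The bounds on the error probability, and the bound
$\kappa\le3/2$, hold for the greedy solution of any independence system, for
example for greedy matchings.

The main idea comes from the work of Kanade, Leonardos and Magniez on stable
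matching with evolving preferences~\cite{KLM16}. They let a slow process keep the
lists approximately sorted. A fast process runs the classical algorithm and takes
each decision by fresh comparisons inside a short window of a stale list. Errors
are then charged to the few critical swaps that occur during a fast run.
(Interleaving a slow sort with a fast local one goes back to~\cite{AKMU11}.) We
apply this to the greedy algorithm and add two things. First, all but
polylogarithmically many windows need no comparison at all, so the entire tree can
be recomputed in polylogarithmically many time-steps. Second, the critical pairs
can be identified before they swap, so that a third process can watch them
almost full time.

\section{Preliminaries}

Throughout, $E$ is a set of $m$ elements, $m$ is sufficiently large, and
$[m]=\{1,\dots,m\}$. Logarithms are in base two, and $\tO$ hides factors
polylogarithmic in $m$. A \emph{ranking} is a bijection $\pi:E\to[m]$, and
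$\|\pi-\sigma\|=\max_x|\pi(x)-\sigma(x)|$. A pair $c=\{x,y\}$ is \emph{adjacent} in
$\pi$ if $|\pi(x)-\pi(y)|=1$. In that case $\pi^c$ denotes $\pi$ with $x$ and $y$
exchanged.

\subsection{Greedy solutions}

An \emph{independence system} is a nonempty family of subsets of $E$, called
independent, that is closed under taking subsets. An element $x\notin I$ is
\emph{addable} to $I$ if $I\cup\{x\}$ is independent. The greedy algorithm starts from the
empty set, scans $E$ in the order $\pi$, and takes each element that is addable
when it is scanned. We write $G_i$ for its set after $i$ elements, with
$G_i=\emptyset$ for $i\le0$, and $G(\pi)=G_m$ for its output.

If the independent sets are the forests of a connected graph, then $G(\pi)$ is
the minimum spanning tree. In a matroid it is the minimum basis. If they are the
matchings of a graph, it is the greedy matching.

It costs nothing to treat an arbitrary function $f$ of the ranking.

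\begin{definition}
  A pair $c$ is \emph{critical} for $\pi$ if it is adjacent in $\pi$ and
  $f(\pi^c)\ne f(\pi)$. We write $K(\pi)$ for the number of critical pairs, and
  $\kappa=\E[K(K+1)/2]$, where $\pi$ is uniformly random.
\end{definition}

\subsection{Model for evolving input}

The function $f$ is known to the algorithm. The ranking $\pi_0$ is uniformly
random and hidden. In time-step $t=1,2,\dots$ the algorithm compares two elements
according to $\pi_{t-1}$ and announces an output. Then $\alpha$ \emph{evolution
events} turn $\pi_{t-1}$ into $\pi_t$. Each event picks $i\in[m-1]$ uniformly and
independently, and exchanges the elements of ranks $i$ and $i+1$. Thus every
$\pi_t$ is uniformly random. The rate $\alpha$ is a fixed positive integer, and
computation between time-steps is free.

\begin{quote}
  \textbf{Exact Tracking}: For every large enough $t$, minimize the probability
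  that the algorithm \emph{errs} at time-step $t$, that is, that its output differs
  from $f(\pi_t)$.
\end{quote}

\subsection{A Chernoff bound}

We use the following standard bound for dependent variables.

\begin{lemma}\label{lem.chernoff}
  Let $X_1,\dots,X_N$ be Boolean random variables adapted to a filtration, and let
  $p_i$ be the probability that $X_i=1$ given the past. If $\sum_ip_i\le\mu$
  always holds, then $\Pr[\sum_iX_i\ge2\mu+s]\le2^{-s}$ for all $s\ge0$.
\end{lemma}
\begin{proof}
  Since $1+p\le e^p$, the products $\prod_{i\le k}2^{X_i}e^{-p_i}$ form a
  supermartingale. Hence $\E[2^{\sum X_i}]\le e^\mu\le2^{2\mu}$, and Markov's
  inequality applies.
\end{proof}

\subsection{Sorting evolving permutations}

Our algorithm can spare only a vanishing fraction of the time-steps for sorting.
A sorting network is convenient for this purpose, because its running time is
fixed and its analysis is short. We use Batcher's network~\cite{Bat68}, which
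sorts $m$ inputs in $d=O((\log m)^2)$ layers of disjoint comparators. Sharper
bounds on the displacement are known for other algorithms~\cite{AKMU11,GKL24}, but
we do not need them.

\begin{lemma}\label{lem.sort}
  Fix an interval of at most $m(\log m)^4$ time-steps. With probability at least
  $1-m^{-6}$, the output $\sigma$ of every run of the network carried out inside the
  interval satisfies $\|\sigma-\pi_u\|\le(\log m)^8-2$ for all $u$ in the interval.
\end{lemma}
\begin{proof}
  An event moves a given element with conditional probability at most $2/(m-1)$.
  By Lemma~\ref{lem.chernoff} and a union bound, with probability at least $1-m^{-6}$ no
  element is moved more than $\delta=(\log m)^5$ times during the interval.
  Assume this, and let $r$ be the ranking at the start of the interval. A
  comparison of $x$ and $y$ can disagree with $r$ only if $|r(x)-r(y)|\le2\delta$.

  Label each wire by the $r$-rank of the element it carries, and compare the run
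  with an ideal run in which all answers agree with $r$. The minimum and the
  maximum are $1$-Lipschitz in the maximum norm, and a wrong answer changes each
  output of a comparator by at most $2\delta$. Hence after $k$ layers the two runs
  differ by at most $2\delta k$ on every wire. The ideal run ends with label $i$ on wire $i$, so
  $\|\sigma-r\|\le2\delta d$. Therefore
  $\|\sigma-\pi_u\|\le(2d+1)\delta=O((\log m)^7)$.
\end{proof}

\section{Two properties of the greedy algorithm}

In this section the ranking does not evolve. We first show that a random ranking
has a constant number of critical pairs on average. We then show that, given an
approximation of the ranking, the greedy solution can be computed exactly with
very few comparisons.

\subsection{Few critical pairs}

The proof removes an element and asks where it could be put back. Arguments of
this kind are familiar from the sampling lemma of Karger, Klein and
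Tarjan~\cite{KKT95} and from the analysis of random greedy independent
sets~\cite{CHK16}.

\begin{theorem}\label{thm.kappa}
  Let $f=G$. Then $\kappa\le3/2$ for every independence system, and $\kappa\ge1$
  for every matroid without loops and coloops. For spanning trees of the complete
  graph, $\kappa=3/2-o(1)$.
\end{theorem}
\begin{proof}
  Exchanging the elements of ranks $i$ and $i+1$ changes the output if both are
  addable to $G_{i-1}$ but they cannot be added together. In every other case it
  leaves $G_{i+1}$, and hence the output, unchanged. So the pair is critical exactly
  when its second element $x$ is addable to $G_{i-1}$ but not to $G_i$. In that case
  we call $x$ a \emph{follower}.

  Run the greedy algorithm on $E\setminus\{x\}$, and let $\tau_x$ be the least $i\ge0$
  such that $x$ is not addable to the set held after $i$ elements ($\tau_x=\infty$ if there is
  none). Of the $m$ ways to insert $x$ into this order, exactly one makes it a
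  follower if $0<\tau_x<\infty$, and none does otherwise. Therefore
  \[\E[K]=\frac1m\sum_x\Pr[0<\tau_x<\infty]\le1,\]
  with equality for a matroid without loops and coloops.

  Now remove two elements $x$ and $y$, and define $\tau_x$ and $\tau_y$ from the run
  on $E\setminus\{x,y\}$. A follower is rejected, so it has no influence on the
  run. Hence $x$ and $y$ are both followers exactly when they are inserted
  immediately after the $\tau_x$-th and the $\tau_y$-th element, respectively. This
  requires $\tau_x\ne\tau_y$, and it singles out one of the $m(m-1)$ insertions.
  Therefore
  \begin{equation}\label{eq.second}
    \E[K(K-1)]=\frac1{m(m-1)}\sum_{x\ne y}
      \Pr[0<\tau_x,\tau_y<\infty\hbox{ and }\tau_x\ne\tau_y]\le1.
  \end{equation}
  The first two claims follow, since $\kappa=\E[K]+\frac12\E[K(K-1)]$.

  For the complete graph on $n\ge4$ vertices, $\tau_x$ and $\tau_y$ are always
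  positive and finite. It remains to show that $\Pr[\tau_x=\tau_y]=o(1)$ for random
  $x\ne y$. We may take $x$ and $y$ to be the last two edges of the random graph process.
  Erd\H os and R\'enyi~\cite{ER60} proved that for fixed $c$, with probability
  $1-o(1)$, after $cn$ edges the largest component has $(\theta(c)+o(1))n$ vertices
  and all others have $o(n)$, where $\theta$ is continuous and nondecreasing from $0$ to $1$.

  Fix $\varepsilon>0$ and apply this at finitely many values of $c$, chosen so that
  the values $\theta(c)$ start at $0$, grow in steps of less than $\varepsilon/2$, and end above
  $1-\varepsilon/2$. If at some moment there were two components with
  $\varepsilon n$ vertices each, one of them would be disjoint from the largest
  component at the preceding value of $c$. It would have to lie in the largest component at the
  next value, or outside a component of $(1-\varepsilon/2)n$ vertices if there is no
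  next value. Neither leaves enough room.

  So, with probability $1-o(1)$, any two components that merge have at most
  $\varepsilon n^2$ pairs of vertices between them. Also, with probability $1-o(1)$ the
  graph becomes connected within $m/2$ edges. Condition on such a history up to the moment
  of connectivity. Then $x$ and $y$ are uniform among at least $m/2$ unseen edges,
  and $\tau_x=\tau_y$ only if both lie between the two components of the same merge.
  This has probability $O(\varepsilon)$. As $\varepsilon$ was arbitrary,
  \eqref{eq.second} tends to $1$.
\end{proof}

\subsection{Finishing from an approximate ranking}

\begin{definition}\label{def.easy}
  A \emph{$D$-finisher} for $f$ is a deterministic comparison procedure
  $\Finish(\sigma)$ that halts on every sequence of answers, and that returns $f(\pi)$
  whenever the answers come from a ranking $\pi$ with $\|\pi-\sigma\|\le D$. A
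  ranking $\pi$ is \emph{$q$-short} if the procedure makes at most $q$ comparisons on
  $\pi$ for every such $\sigma$.

  We say that $f$ is \emph{easy to finish} if for every constant $a\ge0$ and
  $D=\lceil(\log m)^a\rceil$ there are a $D$-finisher and an integer $q=\tO(1)$ such
  that a uniformly random ranking is $q$-short with probability at least $1-m^{-6}$.
\end{definition}

To see that the greedy solution is easy to finish, say that $x$ is
\emph{$w$-narrowly rejected} if $x\notin G(\pi)$ although $x$ is addable to
$G_{\pi(x)-w-1}$. Let $N_w(\pi)$ be the number of such elements.

\begin{lemma}\label{lem.narrow}
  For every independence system and every $w\ge1$, a uniformly random ranking
  satisfies $N_w(\pi)\le12w\log m$ with probability at least $1-m^{-6}$.
\end{lemma}
\begin{proof}
  Reveal the elements in the order $\pi$. Let $R_i$ be the set of elements that are
  still unseen after $i$ steps and are addable to $G_i$, with $R_i=R_0$ for $i<0$.
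  These sets decrease, and their sizes $r_i$ satisfy $r_i\le m-i$.

  The element of rank $i$ is $w$-narrowly rejected only if it lies in
  $R_{i-w-1}\setminus R_{i-1}$. Given the past, this has probability
  \[p_i\le\frac{r_{i-w-1}-r_{i-1}}{m-i+1}
       =\sum_{j=i-w}^{i-1}\frac{r_{j-1}-r_j}{m-i+1}.\]
  For $i\le m-w$ and $j\ge i-w$ we have $2(m-i+1)\ge m-j+1\ge r_{j-1}$. Each $j$
  appears for at most $w$ values of $i$. Bounding the last $w$ probabilities by $1$,
  \[\sum_ip_i\le w+2w\sum_{j:\,r_{j-1}>0}\frac{r_{j-1}-r_j}{r_{j-1}}
    \le w+2w\sum_{k=1}^m\frac1k\le3w\log m.\]
  Now apply Lemma~\ref{lem.chernoff} with $s=6\log m$.
\end{proof}

For matroids, this already bounds the error of simply running the greedy algorithm
on a stale ranking.

\begin{lemma}\label{lem.stale}
  In a matroid, if $\|\pi-\sigma\|\le D$ then
  $|G(\pi)\setminus G(\sigma)|=|G(\sigma)\setminus G(\pi)|\le N_{2D}(\pi)$.
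\end{lemma}
\begin{proof}
  The equality holds because both sets are bases. If $x\in G(\sigma)$, then $x$ is
  not spanned by its predecessors in $\sigma$. These include all elements of $\pi$-rank
  at most $\pi(x)-2D-1$. So if $x\notin G(\pi)$, it is $2D$-narrowly rejected.
\end{proof}

Algorithm~\ref{alg.finish} removes this error. Line~8 is the window step
of~\cite{KLM16}. The test in line~5 is what allows us to skip it almost always.

\begin{algorithm}
  \caption{\label{alg.finish}:~~$\Finish(\sigma)$ for the greedy solution\strut}
  \begin{algorithmic}[1]
    \State $I\gets\emptyset$
    \While{some element is addable to $I$}
      \State $e\gets$ the addable element that comes first in $\sigma$
      \State $W\gets\{x\text{ addable to }I:\sigma(x)\le\sigma(e)+2D\}$
      \If{$I\cup W$ is independent}
        \State add $e$ to $I$ \Comment{No comparisons}
      \Else
        \State add to $I$ the element of $W$ that comes first in $\pi$
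        \Comment{At most $2D$ comparisons}
      \EndIf
    \EndWhile
    \State\Return $I$
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.finish}
  If $\|\pi-\sigma\|\le D$, Algorithm~\ref{alg.finish} returns $G(\pi)$ after at
  most $8D^2N_{4D}(\pi)$ comparisons. Consequently, $G$ is easy to finish for every
  independence system.
\end{theorem}
\begin{proof}
  We show by induction that $I\subseteq G(\pi)$. Suppose this holds at the start of
  an iteration. Then every element of $G(\pi)\setminus I$ is addable to $I$. Also,
  an addable element that precedes $e$ in $\pi$ has $\sigma$-rank at most
  $\sigma(e)+2D$, so it lies in $W$.

  In line~6, the elements of $G(\pi)$ that precede $e$ in $\pi$ all lie in the
  independent set $I\cup W$, which contains $e$. Hence the greedy algorithm takes $e$.
  In line~8, the chosen element is the first addable element in $\pi$. The elements
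  of $G(\pi)$ that precede it therefore lie in $I$, and again the greedy algorithm takes it.
  When no element is addable, $I=G(\pi)$.

  Consider an iteration that reaches line~8. As $I\cup W$ is dependent, some
  $x\in W$ is not in $G(\pi)$. Every $y\in G(\pi)\setminus I$ is addable, so
  \[\pi(y)\ge\sigma(e)-D\ge\sigma(x)-3D\ge\pi(x)-4D.\]
  Thus $G_{\pi(x)-4D-1}\subseteq I$, and $x$ is $4D$-narrowly rejected. Charge the
  iteration to $x$. The element added in this iteration differs from $x$ and is
  within distance $2D$ of it in $\sigma$, so $x$ is charged at most $4D$ times. This
  gives the bound on the number of comparisons. By Lemma~\ref{lem.narrow} we may
  take $q=O(D^3\log m)$ in Definition~\ref{def.easy}.
\end{proof}

\begin{remark}\label{rem.rank}
  If $\|\pi-\sigma\|\le D$, two elements at distance more than $2D$ in $\sigma$ are
  ordered alike by $\pi$ and $\sigma$. So the exact rank of any element can be found
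  with $4D$ comparisons. In particular, the element of a given rank $k$ is easy to
  finish. For $1<k<m$ this function has $K=2$ and $\kappa=3$.
\end{remark}

\section{General Case: Optimal algorithm}

Let $f$ be easy to finish. Set $D=\lceil(\log m)^8\rceil$, take $\Finish$ and $q$
from Definition~\ref{def.easy}, and set
\[Q=q+8qD+q^2,\qquad L=\lceil\log m\rceil,\qquad P=2LQ.\]

The idea is as follows. A run of $\Finish$ is short and involves few elements, so
it is disturbed with probability only $\tO(1/m)$. To remove the hidden
logarithmic factors, we make the algorithm tolerate one disturbance. Two
disturbances have probability $\tO(1/m^2)$, which is negligible. A single one
causes an error only if it swaps a critical pair, and only until that pair is
compared again. If the $K$ critical pairs are compared in turn, their most recent
answers are $1,2,\dots,K$ steps old. These ages sum to $K(K+1)/2$, which explains
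the constant $\kappa$.

Algorithm~\ref{alg.snap} computes the value of $f$, the critical pairs, and the
value that $f$ would take if one of these pairs were swapped.

\begin{algorithm}
  \caption{\label{alg.snap}:~~$\Snap(\sigma)$\strut}
  \begin{algorithmic}[1]
    \Statex No pair is compared twice; its stored answer is reused. If more than $Q$
      comparisons are needed, stop and return $v=f(\sigma)$ and an empty list.
    \State $v\gets\Finish(\sigma)$
    \State find the rank of every element compared in line 1, as in
      Remark~\ref{rem.rank}
    \For{each pair $c$ compared in line 1 whose ranks are consecutive}
      \State $v_c\gets\Finish(\sigma)$, run with the answer for $c$ reversed
      \If{$v_c\ne v$} put $c$ on the list \EndIf
    \EndFor
    \State\Return $v$, the list, and the values $v_c$
  \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem.snap}
  Suppose that $\|\pi-\sigma\|\le D-1$, and that $\pi$ and all rankings $\pi^c$ are
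  $q$-short. If the answers come from $\pi$, then $\Snap(\sigma)$ returns $v=f(\pi)$,
  its list consists of the critical pairs of $\pi$, and $v_c=f(\pi^c)$ for each of
  them. In particular $K(\pi)\le q$.
\end{lemma}
\begin{proof}
  The finisher is correct on $\pi$ and on every $\pi^c$. Lines~1, 2 and~4 use at most
  $q$, $8qD$ and $q^2$ comparisons in total, respectively. If an adjacent pair $c$ is not
  compared in line~1, the finisher has the same run on $\pi$ and $\pi^c$, so $c$ is not
  critical. Every other adjacent pair is tested in line~5.
\end{proof}

Algorithm~\ref{alg.main} interleaves three processes. Time is divided into
\emph{epochs} of $P$ time-steps. One step in $L$ is a \emph{background step}, so
each epoch has $2Q$ of them. The \emph{sorting process} runs the sorting network
over and over. The \emph{snapshot process} executes one call of $\Snap(\sigma)$ per
epoch; in epoch $i$ it uses the last ranking $\sigma$ completed before epoch $i-1$ began. Its result
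is the \emph{current snapshot} throughout epoch $i+1$. The \emph{watching process}
uses all remaining steps.

A pair on the current list is \emph{reversed} if the watching process has compared
it since the current snapshot did, and its latest answer is the opposite of the
snapshot's. A process with nothing to do stays idle, and the output is arbitrary
until the first snapshot is available. For $f=G$, the computation between
time-steps takes polynomial time, given a test for independence.

\begin{algorithm}
  \caption{\label{alg.main}:~~Interleaving sorting, snapshots and watching\strut}
  \begin{algorithmic}[1]
    \State choose $\xi\in[L]$ uniformly at random
    \For{$t=1,2,\dots$}
      \If{$t\not\equiv\xi\pmod L$} \Comment{Watching process}
        \State compare the listed pair that this process has compared least recently
      \ElsIf{$t$ is one of the first $Q$ background steps of its epoch}
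        \State perform a comparison for the snapshot process
      \Else
        \State perform a comparison for the sorting process
      \EndIf
      \State output $v_c$ if $c$ is the only reversed pair, and $v$ otherwise
    \EndFor
  \end{algorithmic}
\end{algorithm}

For the analysis, fix a time-step $t\ge m(\log m)^4$, lying in epoch $j$. Let $t_0$ be
the last step of epoch $j-3$, and write $\pi=\pi_{t_0}$. Let $\sigma'$ and $\sigma$ be
the rankings used by the snapshots taken in epochs $j-2$ and $j-1$. Both are known
by step $t_0$.

Write $\mathcal C_\sigma(\rho)$ for the set of pairs that $\Snap(\sigma)$ compares
when its answers come from a fixed ranking $\rho$. Let $V$ consist of the elements
that appear in $\mathcal C_\sigma(\pi)$, those that appear in $\mathcal C_\sigma(\pi^c)$ for
some adjacent pair $c\in\mathcal C_\sigma(\pi)$, and those that appear in
$\mathcal C_{\sigma'}(\pi)$. Then $|V|\le2Q(Q+2)$, and $V$ is determined by the history
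up to step $t_0$. Let $\mathcal E$ be the event that all of the following hold.

\begin{enumerate}[label=(\alph*)]
  \item For $t_0\le u\le t$, the ranking $\pi_u$ is within distance $D-2$ of $\sigma$
    and of $\sigma'$.
  \item Every ranking obtained from $\pi$ by at most two adjacent swaps is $q$-short.
  \item At most one evolution event in steps $t_0+1,\dots,t$ moves an element of $V$.
\end{enumerate}

\begin{lemma}\label{lem.typical}
  $\Pr[\bar{\mathcal E}]=\tO(m^{-2})$.
\end{lemma}
\begin{proof}
  A run of the network takes $O(Ldm+P)=O(m(\log m)^3)$ time-steps. So the runs that
  produced $\sigma$ and $\sigma'$ lie within the last $m(\log m)^4$ steps, and by
  Lemma~\ref{lem.sort}, (a) fails with probability at most $m^{-6}$.

  Swapping fixed positions of a uniform ranking gives a uniform ranking. By a union
  bound, (b) fails with probability at most $m^{-4}$.

  Finally, there are at most $3\alpha P$ events in (c). Given the past, each of them moves an
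  element of $V$ with probability at most $2|V|/(m-1)=\tO(1/m)$. A union bound over pairs of events shows
  that (c) fails with probability $\tO(m^{-2})$.
\end{proof}

The next claim ties errors to swaps of critical pairs.

\begin{claim}\label{claim.critical}
  Suppose that $\mathcal E$ holds and the algorithm errs at step $t$. Then the lists
  used in epochs $j-1$ and $j$ both consist of the critical pairs of $\pi$. Moreover,
  one of these pairs, $c$, was swapped while at its position in $\pi$, and the watching process has not
  compared it since. The output is $f(\pi)$, whereas $f(\pi_t)=f(\pi^c)$.
\end{claim}
\begin{proof}
  Two elements change their relative order only when they are swapped with each
  other. Suppose first that no pair of $\mathcal C_\sigma(\pi)$ is swapped in steps
  $t_0+1,\dots,t$. Then the current snapshot received the answers of $\pi$, so
  $v=f(\pi)$ by Lemma~\ref{lem.snap}, and no listed pair is reversed. Also,
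  $\Finish(\sigma)$ has the same run on $\pi_t$ as on $\pi$, so $f(\pi_t)=f(\pi)$ by~(a).
  The output is correct.

  Hence some $c\in\mathcal C_\sigma(\pi)$ is swapped. By~(c), its elements had not moved
  since step $t_0$, so $c$ is adjacent in $\pi$, and all other pairs in $V$ keep their order.
  Thus $\Finish(\sigma)$ has the same run on $\pi_t$ as on $\pi^c$, and
  $f(\pi_t)=f(\pi^c)$.

  The runs of $\Snap(\sigma)$ on $\pi$ and on $\pi^c$ coincide until they compare $c$,
  which they do exactly once, and both stay inside $V$. So the actual run is the run on
  $\pi^c$ if it compares $c$ after the swap, and it is the run on $\pi$ otherwise.
  Lemma~\ref{lem.snap} applies to both, by (a) and~(b).

  In the first case $v=f(\pi^c)$, and no listed pair changes after the snapshot has
  compared it. The output is then correct. So we are in the second case, where
  $v=f(\pi)$ and no pair other than $c$ can be reversed. If $c$ is not critical, the
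  output is $f(\pi)=f(\pi^c)$. If $c$ is critical and the watching process compares it
  after the swap, the output is $v_c=f(\pi^c)$. The only remaining possibility is the
  one in the claim. Finally, the swap occurred after epoch $j-2$ had ended, so the
  snapshot taken in that epoch also received the answers of $\pi$ and produced the same list.
\end{proof}

\begin{theorem}\label{thm.upper}
  Let $f$ be easy to finish. At every time-step $t\ge m(\log m)^4$,
  Algorithm~\ref{alg.main} errs with probability at most
  \[\Bigl(1+\frac2{\log m}\Bigr)\frac{\alpha\kappa}{m-1}+\tO(m^{-2}).\]
  In particular, for the greedy solution of any independence system it errs with
  probability at most $(\kappa+o(1))\alpha/m$.
\end{theorem}
\begin{proof}
  Condition on the history up to step $t_0$, including $\xi$, and write $K=K(\pi)$.
  By Lemma~\ref{lem.snap} we may assume $K\le q$, since otherwise $\mathcal E$ fails.

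  The choices of the watching process depend on its lists but not on the answers it receives (ties
  are broken by a fixed rule). Consider the schedule it would follow if its list in
  epochs $j-1$ and $j$ were the set of critical pairs of $\pi$. This schedule is determined by the
  history on which we have conditioned. For a critical pair $c$ let $a_c=t-u+1$, where $u\le t$ is the last
  step at which this schedule compares $c$.

  Let $\ell_k$ be the least $\ell$ such that $k$ of the steps $t-\ell+1,\dots,t$ belong
  to the watching process. Then $\ell_k\le2k$, and $\ell_k-k$ is at most the number of
  background steps among the last $2k$. Hence, over the choice of $\xi$,
  \[\E[\ell_k]\le k+2k/L.\]
  Since $2K\le P$, the last $\ell_K$ steps lie in epochs $j-1$ and $j$. There, any $K$
  consecutive watching steps of the schedule compare $K$ different pairs. So the numbers $a_c$ are
  $\ell_1,\dots,\ell_K$ in some order.

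  By Claim~\ref{claim.critical}, an error on $\mathcal E$ requires, for some critical
  pair $c$, that one of the $\alpha a_c$ events of the last $a_c$ steps picks the position
  of $c$ in $\pi$. This has conditional probability at most
  $\alpha(\ell_1+\dots+\ell_K)/(m-1)$. As $\pi$ is uniform and independent of $\xi$,
  \[\Pr[\hbox{error at step }t]\le
    \frac{\alpha}{m-1}\Bigl(1+\frac2L\Bigr)\E\Bigl[\frac{K(K+1)}2\Bigr]
    +\Pr[\bar{\mathcal E}].\]
  The first statement follows from Lemma~\ref{lem.typical}, and the second from
  Theorems~\ref{thm.kappa} and~\ref{thm.finish}.
\end{proof}

\begin{corollary}\label{cor.matroid}
  For every matroid there is an algorithm that, at every time-step
  $t\ge m(\log m)^4$, outputs a basis $B_t$ with
  $\E|B_t\setminus G(\pi_t)|\le(\kappa+o(1))\alpha/m$.
\end{corollary}
\begin{proof}
  Algorithm~\ref{alg.finish} returns a basis whatever answers it receives, and hence so
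  does Algorithm~\ref{alg.main}. Let $b=24D\log m$. Whenever the output has more than
  $b$ elements outside $G(\sigma)$, where $\sigma$ is the ranking used by the current snapshot,
  replace it by $G(\sigma)$.

  Except with probability $O(m^{-4})$, conditions (a) and (b) hold and, by
  Lemma~\ref{lem.narrow}, both $N_{2D}(\pi)$ and $N_{2D}(\pi_t)$ are at most $b$. The
  exception contributes $O(m^{-3})$ to the expectation. Outside it,
  Lemma~\ref{lem.stale} shows that neither $G(\pi)$ nor $G(\pi_t)$ is ever replaced, and
  that $|B_t\setminus G(\pi_t)|\le2b$. So the failure of (c) contributes $\tO(m^{-2})$.

  If (c) holds and $B_t$ is wrong, then $B_t=G(\pi)$ and $G(\pi_t)=G(\pi^c)$ by
  Claim~\ref{claim.critical}. These two bases differ in one element, because in a matroid
  the decision on an element outside $c$ depends only on the set of its predecessors.
  Theorem~\ref{thm.upper} bounds the probability of this case.
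\end{proof}

\section{A matching lower bound}

An algorithm makes one comparison per time-step, so its information on $K$ different
pairs cannot be fresher than $1,2,\dots,K$ steps. We show that this alone forces the
error of Theorem~\ref{thm.upper}, even if the algorithm is told the entire ranking
shortly before step $t$.

\begin{theorem}\label{thm.lower}
  Let $f$ be easy to finish. At every time-step $t\ge m$, every algorithm, randomized or
  not, errs with probability at least $\alpha\kappa/(m-1)-\tO(m^{-2})$.
\end{theorem}
\begin{proof}
  Apply Definition~\ref{def.easy} with $a=0$, and let $T=\tO(1)$ be the resulting bound on the
  number of comparisons, with $T\ge1$. When run on $\pi$ with $\sigma=\pi$, a $1$-finisher must compare every
  critical pair. So $K\le T$ except with probability $m^{-6}$, and $\kappa=\tO(1)$. Now apply the
  definition again, with $a$ so large that $D\ge\alpha T$, to obtain $\Finish$ and $q$.

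  Condition on the coins of the algorithm and on the history up to step $t-T$, and write
  $\pi=\pi_{t-T}$. Call $\pi$ \emph{good} if $K(\pi)\le T$, and $\pi$ and all rankings
  $\pi^c$ are $q$-short. This fails with probability $O(m^{-5})$. Assume that $\pi$ is good.

  Consider the \emph{frozen run}, in which the last $T$ comparisons of the algorithm are answered
  according to $\pi$. Let $o$ be its output at step $t$. For a critical pair $c$, let
  $a_c=t-u+1$, where $u$ is the last of these $T$ steps at which the frozen run compares $c$,
  and let $a_c=T$ if there is no such step. The $k$-th smallest of these numbers is at least $k$, so
  \[\sum_ca_c\ge K(K+1)/2.\]

  Let $U$ consist of the elements compared in these $T$ steps of the frozen run, together with the elements compared by
  $\Finish(\pi)$ on $\pi$ and on $\pi^c$ for each critical pair $c$. Then $|U|=\tO(1)$, and
  $U$ contains both elements of every critical pair. Put
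  $\gamma=2\alpha T|U|/(m-1)=\tO(1/m)$.

  Let $A_0$ be the event that no element of $U$ moves during the last $T$ steps. For
  each critical pair $c$, and each of the $\alpha a_c$ evolution events $z$ of the last $a_c$
  steps, let $A_{c,z}$ be the event that $z$ swaps $c$ and no other evolution event of the
  last $T$ steps moves an element of $U$. All these events are disjoint, and
  \[\Pr[A_0]\ge1-\gamma,\qquad\Pr[A_{c,z}]\ge\frac{1-\gamma}{m-1}.\]

  On each of them the algorithm receives the answers of the frozen run, and so it outputs $o$.
  Since $\|\pi_t-\pi\|\le\alpha T\le D$, the procedure $\Finish(\pi)$ is correct on $\pi_t$. On
  $A_0$ it has the same run as on $\pi$, so $f(\pi_t)=f(\pi)$. On $A_{c,z}$ it has the same run
  as on $\pi^c$, so $f(\pi_t)=f(\pi^c)\ne f(\pi)$.

  Thus the algorithm errs on $A_0$ if $o\ne f(\pi)$, and on every $A_{c,z}$ if $o=f(\pi)$. In both
  cases the conditional probability of an error is at least
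  \[(1-\gamma)\,\frac{\alpha}{m-1}\cdot\frac{K(K+1)}2.\]
  The theorem follows by averaging over $\pi$, since the rankings that are not good contribute
  only $O(m^{-3})$ to $\kappa$.
\end{proof}

\begin{remark}
  A wrong basis has at least one wrong element, so Corollary~\ref{cor.matroid} is tight as well.
  For the complete graph, $m=\binom n2$ and $\kappa=3/2-o(1)$. Hence the optimal error
  probability and the optimal expected number of wrong edges both equal $(3+o(1))\alpha/n^2$.
  The same two theorems give the optimum $(3+o(1))\alpha/m$ for the element of rank $k$, where
  $1<k<m$, and $(1+o(1))\alpha/m$ for the set of the top $k$ elements, where $1\le k<m$.
\end{remark}

\end{document}
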